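\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\com}{\operatorname{com}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Inverse closed subalgebras]{Inverse closed subalgebras. Matrices, Bott
periodicity and scattered $C^{\ast}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper answers in the negative the question whether $M_{n}(A)$ is inverse
closed in $M_{n}(B)$ whenever $A$ is an inverse closed subalgebra of a Banach
algebra $B$. For every $n\geqslant2$ it presents a closed algebra of
continuous $2\times2$ matrix functions for which inverse closedness holds for
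matrices of all sizes less than $n$ and fails for the size $n$. It also
determines all unital $C^{\ast}$-algebras $B$ for which the answer is
positive: they are those whose commutator ideal and primitive quotients are
scattered.
\end{abstract}
\maketitle

\section{\label{S1}Introduction}

Solving an equation $ax=1$ in a Banach algebra $B$, one often needs to know
that the solution stays in a given subalgebra $A$ containing $a$. Subalgebras
with this property are called \textit{inverse closed} (also full, spectral, or
spectrally invariant). Wiener's lemma on absolutely convergent Fourier series
is the classical example. Applications usually lead to systems of equations,
and $K$-theory deals with matrices from the outset. So one comes to the
following question. \textit{If $A$ is inverse closed in $B$, must $M_{n}(A)$
be inverse closed in $M_{n}(B)$?}

The answer is positive if $A$ is dense in $B$, by a lemma of R. G. Swan
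\cite[Lemma 2.1]{Sw77}; see also L. B. Schweitzer \cite{Sc92}. It is positive
if $A$ is commutative, because the determinant is then available (see
M. Grinshpon \cite{G08} for the case of noncommutative $B$). B. A. Barnes
\cite{Ba03} devoted a paper to the general question for Banach algebras. He
stated it as open, and proved the desired conclusion for upper triangular
matrices and under some other additional assumptions. We have not found a
later solution in the literature.

Here we show that the answer is negative, and describe the extent of the
failure. Let us call the least $n$ for which $M_{n}(A)$ is not inverse closed
in $M_{n}(B)$ the \textit{level} of $A$ in $B$. The question asks whether $1$
and $\infty$ are the only levels. In fact every level occurs, and it occurs
already in the algebra $M_{2}(C[0,1])$. Thus no fixed size of matrices is a
sufficient test, and the commutative result has no analog even for algebras of
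$2\times2$ matrix functions.

The exposition is divided into three sections. Section \ref{S2} collects the
elementary properties of the level. Section \ref{S3} contains two families of
examples. The main one (Theorem \ref{main}) is easy to describe: cut a unitary
$2n\times2n$ matrix into $n^{2}$ blocks of size $2\times2$, regard the blocks
as functions on the unitary group, and take the closed unital algebra that
they generate. Its level is exactly $n$. The reason is topological. An element
of this algebra respects direct sums and unitary conjugation, hence commutes
with the Bott map, and this forbids invertible matrices of small size over the
algebra to have a nonzero winding number. The construction is a non-selfadjoint
and finite-dimensional relative of L. G. Brown's algebra generated by the
entries of a unitary matrix \cite{Br81}, and the argument was suggested by the
calculation of its $K$-theory by K. McClanahan \cite{M92}. The second family
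(Theorem \ref{toep}) consists of block triangular operators. It is a short
application of the index phenomenon on odd spheres which also underlies
N. P. Clarke's example \cite{C86} of a finite but not stably finite
$C^{\ast}$-algebra.

In Section \ref{S4} we prove that, in $C^{\ast}$-algebras, these two families
are the only obstacles. The outcome is a dichotomy (Theorem \ref{class}). If
the commutator ideal and all primitive quotients of a unital $C^{\ast}$-algebra
$B$ are scattered, then every inverse closed subalgebra of $B$ has infinite
level. Otherwise $B$ has closed subalgebras of every level $n\geqslant2$.

\subsection{Preliminaries}

All algebras are complex. A \textit{unital subalgebra} contains the unit of the
ambient algebra. We write $GL_{n}(A)$ for the group of invertible elements of
$M_{n}(A)$, and $M_{n}$, $GL_{n}$ if $A=\mathbb{C}$; the unitary group is
denoted by $U(n)$. Homomorphisms act on matrices entrywise. The spectrum of an
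element $a$ is $\sigma(a)$. For a Banach algebra $A$, the \textit{commutator
ideal} $\com(A)$ is the closed ideal generated by all $ab-ba$. The algebra of
compact operators on a Hilbert space $H$ is denoted by $K(H)$, and the Cantor
set by $\Delta$. Recall that $\Delta$ can be mapped continuously onto any
nonempty compact metric space, and that every uncountable compact metric space
contains a copy of $\Delta$.

If $A$ is a unital subalgebra of a unital Banach algebra $B$, its level
$\nu(A,B)$ is the least $n$ such that
\[
M_{n}(A)\cap GL_{n}(B)\neq GL_{n}(A),
\]
and $\nu(A,B)=\infty$ if there is no such $n$. Passing from $T$ to $T\oplus1$,
one sees that the inequality persists for all larger $n$. So $M_{k}(A)$ is
inverse closed in $M_{k}(B)$ iff $k<\nu(A,B)$.

\section{\label{S2}The level of a subalgebra}

In this section $B$ is a unital Banach algebra and $A$ is its unital
subalgebra.

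\subsection{Closed subalgebras}

The first two lemmas are known. We include the proofs because they are short.

\begin{lemma}
\label{clopen}Let $A$ be closed in $B$.

\begin{itemize}
\item[(i)] $GL_{n}(A)$ is open and closed in $M_{n}(A)\cap GL_{n}(B)$.

\item[(ii)] If $T\in M_{n}(A)$ has countable spectrum in $M_{n}(B)$ then it
has the same spectrum in $M_{n}(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $GL_{n}(A)$ is open since $A$ is a Banach algebra, and it is
relatively closed since inversion is continuous in $GL_{n}(B)$. For (ii), apply
(i) to $\lambda-T$, where $\lambda$ runs over the complement of the spectrum.
This complement is connected, and $\lambda-T\in GL_{n}(A)$ for large
$|\lambda|$.
\end{proof}

\begin{lemma}
\label{closure}If $A$ is inverse closed in $B$ then so is its closure
$\overline{A}$, and $\nu(A,B)=\nu(\overline{A},B)$.
\end{lemma}

\begin{proof}
Continuity of inversion gives $\nu(\overline{A},B)\geqslant\nu(A,B)>1$. For the
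converse we use Swan's argument. A matrix over $A$ which is close enough to $1$
belongs to $GL_{n}(A)$. Indeed, its first diagonal entry is invertible in $B$,
hence in $A$, and the Schur complement is a smaller matrix over $A$ close to
$1$. Now let $n<\nu(\overline{A},B)$ and $T\in M_{n}(A)\cap GL_{n}(B)$. Choose
$S\in M_{n}(A)$ close to $T^{-1}\in M_{n}(\overline{A})$. Then $ST\in
GL_{n}(A)$, whence $T^{-1}=(ST)^{-1}S\in M_{n}(A)$.
\end{proof}

\subsection{Change of the ambient algebra}

A unital $C^{\ast}$-subalgebra of a $C^{\ast}$-algebra has infinite level.
Therefore the level of $A$ is the same in all $C^{\ast}$-algebras
$B_{1}\subset B_{2}$ containing $A$ as a unital subalgebra. We use this without
further mention. For quotients an additional condition is needed.

\begin{lemma}
\label{lift}Let $q:B\rightarrow B^{\prime}$ be a continuous epimorphism of
unital Banach algebras, and let $A^{\prime}$ be a closed unital subalgebra of
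$B^{\prime}$ of finite level $n$. If $GL_{n}(B^{\prime})$ is connected then the
closed subalgebra $A=q^{-1}(A^{\prime})$ has level $n$ in $B$.
\end{lemma}

\begin{proof}
If $k<n$ and $T\in M_{k}(A)\cap GL_{k}(B)$ then $q(T^{-1})=q(T)^{-1}\in
M_{k}(A^{\prime})$, so $T^{-1}\in M_{k}(A)$. Take now $T^{\prime}\in
M_{n}(A^{\prime})\cap GL_{n}(B^{\prime})$ whose inverse is not in
$M_{n}(A^{\prime})$. Being a product of exponentials, $T^{\prime}$ equals
$q(T)$ for some $T\in GL_{n}(B)$. Then $T\in M_{n}(A)$ and $T^{-1}\notin
M_{n}(A)$.
\end{proof}

\section{\label{S3}Subalgebras of finite level}

Throughout this section $n\geqslant2$ is fixed.

\subsection{The odd Chern character}

Cohomology is taken with rational coefficients. A continuous map
$f:Y\rightarrow GL_{N}$ defines a class in $K^{1}(Y)$, and the Chern character
of this class has components $\ch_{j}(f)\in H^{2j-1}(Y)$, $j\geqslant1$. Below
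$Y$ is a compact manifold or the group $GL_{N}$, which retracts onto $U(N)$.
We need the following standard facts \cite{AH61, Bo59, MT91}.

\begin{itemize}
\item[(C$_{1}$)] $\ch_{j}(f\circ g)=g^{\ast}\ch_{j}(f)$.

\item[(C$_{2}$)] $H^{\ast}(GL_{N})=H^{\ast}(U(N))$ is the exterior algebra on
the classes $c_{j}=\ch_{j}(\mathrm{id})$, $1\leqslant j\leqslant N$.

\item[(C$_{3}$)] If $j\leqslant N$, there is a map $f:S^{2j-1}\rightarrow U(N)$
with $\ch_{j}(f)\neq0$.

\item[(C$_{4}$)] If $\ch_{1}(f)=0$ then $\det f$ has winding number zero along
every loop in $Y$.
\end{itemize}

Let $\mathbb{P}$ be the two-dimensional sphere of rank one orthogonal
projections in $M_{2}$. For $f:Y\rightarrow GL_{N}$, define $\beta
f:\mathbb{P}\times Y\rightarrow GL_{2N}$ by
\[
(\beta f)(p,y)=f(y)\otimes p+1\otimes(1-p).
\]
This map represents the product of the class of $f$ and the class of the
tautological line bundle on $\mathbb{P}$. Since the Chern character is
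multiplicative, we have one more property.

\begin{itemize}
\item[(C$_{5}$)] $\ch_{j}(\beta f)=\ch_{j}(f)+\eta\,\ch_{j-1}(f)$, where $\eta$
is a fixed nonzero class in $H^{2}(\mathbb{P})$ and $\ch_{0}=0$.
\end{itemize}

A class is called \textit{decomposable} if it is a sum of products of two
classes of positive degree. By (C$_{2}$), all of $H^{2j-1}(GL_{N})$ is
decomposable for $j>N$. Decomposable classes on a sphere vanish, whence
\begin{equation}
\ch_{j}(f)=0\quad\text{for every }f:S^{2j-1}\rightarrow GL_{N}\text{ with }
N<j. \label{small}
\end{equation}

The next lemma is the main step of the paper.

\begin{lemma}
\label{bott}Let $k<n$, and let $\alpha:U(2n)\rightarrow GL_{2k}$ and
$b:U(n)\rightarrow GL_{k}$ be continuous maps such that
\begin{equation}
\alpha(V\otimes p+1\otimes(1-p))=b(V)\otimes p+1\otimes(1-p) \label{comm}
\end{equation}
for all $V\in U(n)$ and $p\in\mathbb{P}$. Then $\ch_{1}(\alpha)=0$.
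\end{lemma}

\begin{proof}
By (C$_{2}$), for $1\leqslant i\leqslant2n$ there is a rational number
$\mu_{i}$ such that the class $\ch_{i}(\alpha)-\mu_{i}c_{i}$ in
$H^{\ast}(U(2n))$ is decomposable. In particular $\ch_{1}(\alpha)=\mu_{1}c_{1}$.

Fix $j\leqslant n$ and choose $f:S^{2j-1}\rightarrow U(n)$ with
$s=\ch_{j}(f)\neq0$. The odd cohomology of $\mathbb{P}\times S^{2j-1}$ has the
basis $s$, $\eta s$, so the product of any two odd classes on this space is
zero. Since $H^{\ast}(U(2n))$ is generated by odd classes, $(\beta f)^{\ast}$
annihilates all decomposable classes. Hence
\[
\ch_{i}(\alpha\circ\beta f)=\mu_{i}\ch_{i}(\beta f)\qquad(1\leqslant
i\leqslant2n).
\]
The condition (\ref{comm}) says that $\alpha\circ\beta f=\beta(b\circ f)$. On
$S^{2j-1}$ only the $j$-th component of the Chern character can be nonzero.
So, taking $i=j$ and $i=j+1$ and applying (C$_{5}$) to both sides, we get
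\[
\ch_{j}(b\circ f)=\mu_{j}s,\qquad\eta\,\ch_{j}(b\circ f)=\mu_{j+1}\eta s.
\]
Thus $\mu_{j}=\mu_{j+1}$. Moreover, for $j=n$ the first equality and
(\ref{small}) give $\mu_{n}=0$, because $b\circ f$ takes values in $GL_{k}$.
Therefore $\mu_{1}=\mu_{2}=\dots=\mu_{n}=0$.
\end{proof}

\subsection{The algebra generated by the blocks of a unitary matrix}

Identify $M_{2n}$ with $M_{n}\otimes M_{2}$, and write $U\in U(2n)$ in the form
$U=\sum e_{ij}\otimes U_{ij}$, where $e_{ij}$ are the matrix units and
$U_{ij}\in M_{2}$. Set
\[
B_{n}=C(U(2n),M_{2}),\qquad u_{ij}(U)=U_{ij},
\]
and let $A_{n}$ be the closed unital subalgebra of $B_{n}$ generated by the
$n^{2}$ functions $u_{ij}$. Elements of $M_{k}(B_{n})$ are continuous functions
from $U(2n)$ to $M_{k}\otimes M_{2}$. The matrix $u=(u_{ij})\in M_{n}(A_{n})$
is the function $u(U)=U$, so it is unitary in $M_{n}(B_{n})$.

\begin{lemma}
\label{gauge}For $|\zeta|\leqslant1$, there is a continuous unital homomorphism
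$\gamma_{\zeta}:A_{n}\rightarrow A_{n}$ with $\gamma_{\zeta}(u_{ij})=\zeta
u_{ij}$. For every $a\in M_{k}(A_{n})$,

\begin{itemize}
\item[(i)] $\zeta\mapsto\gamma_{\zeta}(a)$ is continuous on the closed unit
disc and analytic in its interior;

\item[(ii)] $\gamma_{\zeta}(a)(U)=a(\zeta U)$ if $|\zeta|=1$;

\item[(iii)] $\gamma_{0}(a)=a_{0}\otimes1$ for a constant matrix $a_{0}\in
M_{k}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ be a $k\times k$ matrix of noncommutative polynomials in $n^{2}$
variables. By the maximum principle,
\[
\Vert q(\zeta U)\Vert\leqslant\max_{|z|=1}\Vert q(zU)\Vert\leqslant\Vert
q(u)\Vert
\]
for $|\zeta|\leqslant1$ and $U\in U(2n)$. So the map $q(u)\mapsto q(\zeta u)$
is well defined and contractive, and it extends by continuity. The properties
(i)--(iii) hold for polynomials and are preserved by uniform limits.
\end{proof}

\begin{lemma}
\label{wind}If $k<n$ and $a\in M_{k}(A_{n})\cap GL_{k}(B_{n})$ then
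$\gamma_{\zeta}(a)\in GL_{k}(B_{n})$ for all $|\zeta|\leqslant1$.
\end{lemma}

\begin{proof}
There is a continuous map $b:U(n)\rightarrow M_{k}$ such that
\begin{equation}
a(V\otimes p+W\otimes(1-p))=b(V)\otimes p+b(W)\otimes(1-p) \label{sums}
\end{equation}
for all $V,W\in U(n)$ and $p\in\mathbb{P}$. Indeed, the blocks of the argument
are $V_{ij}p+W_{ij}(1-p)$. So (\ref{sums}) holds for $a=q(u)$, with $b(V)$ the
value of $q$ at the scalars $V_{ij}$. In particular $a(V\otimes1)=b(V)\otimes1$,
and one can pass to uniform limits.

Since $a$ is invertible, $b$ takes values in $GL_{k}$. Multiplying $a$ by the
constant matrix $b(1)^{-1}\otimes1$, we may assume that $b(1)=1$. Then
(\ref{comm}) holds with $\alpha=a$, whence $\ch_{1}(a)=0$ by Lemma \ref{bott}.

Fix $U\in U(2n)$. The function $\zeta\mapsto\det\gamma_{\zeta}(a)(U)$ is
continuous on the closed disc and analytic inside. On the circle it equals
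$\det a(\zeta U)$, so it does not vanish there and, by (C$_{4}$), has winding
number zero. By the argument principle it has no zeros in the disc.
\end{proof}

Now we can calculate the level.

\begin{theorem}
\label{main}$M_{k}(A_{n})$ is inverse closed in $M_{k}(B_{n})$ iff $k<n$. In
particular, $A_{2}$ is a closed and inverse closed subalgebra of
$B_{2}=C(U(4),M_{2})$ such that $M_{2}(A_{2})$ is not inverse closed in
$M_{2}(B_{2})$.
\end{theorem}

\begin{proof}
The matrix $u$ is invertible in $M_{n}(B_{n})$. It is not invertible in
$M_{n}(A_{n})$, because $\gamma_{0}(u)=0$.

Let $k<n$ and $a\in M_{k}(A_{n})\cap GL_{k}(B_{n})$. By Lemmas \ref{gauge} and
\ref{wind}, $t\mapsto\gamma_{t}(a)$, $0\leqslant t\leqslant1$, is a continuous
path in $M_{k}(A_{n})\cap GL_{k}(B_{n})$. It starts at an invertible constant
matrix $a_{0}\otimes1$, which belongs to $GL_{k}(A_{n})$, and ends at $a$. By
Lemma \ref{clopen}(i), $a\in GL_{k}(A_{n})$.
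\end{proof}

The unitary group can be replaced by simpler spaces.

\begin{corollary}
\label{cantor}Let $B$ be a unital Banach algebra which admits a continuous
epimorphism onto $C(\Delta,M_{2})$. Then $B$ has a closed unital subalgebra of
level $n$.
\end{corollary}

\begin{proof}
A continuous map of $\Delta$ onto $U(2n)$ embeds $B_{n}$ in $C(\Delta,M_{2})$
as a unital $C^{\ast}$-subalgebra. So the latter algebra has a closed
subalgebra of level $n$. The group $GL_{n}(C(\Delta,M_{2}))$ is connected,
since locally constant functions are dense in it. It remains to apply Lemma
\ref{lift}.
\end{proof}

The corollary applies to $M_{2}(D)$ if $D$ is $C[0,1]$, the disc algebra, or
the Wiener algebra. For the last two, restrict the functions to a Cantor subset
of the circle which has measure zero \cite{R56} or, respectively, is a Helson
set \cite[Chapter 5]{R62}.

\subsection{Compact perturbations of a commutative algebra}

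Let $\Sigma=S^{2n-1}\subset\mathbb{C}^{n}$, and let $P$ be the orthogonal
projection of $L^{2}(\Sigma)$ onto the Hardy space $H^{2}$. We denote by
$m_{f}$ the operator of multiplication by $f$, and set
\[
E_{n}=\{m_{f}+K:f\in C(\Sigma),\ K\in K(L^{2}(\Sigma))\}.
\]
This is a $C^{\ast}$-algebra, and the function $f$ is determined by the
operator $m_{f}+K$. The same letter $P$ will denote the corresponding
projection on vector functions. It is known \cite{Co73} that $Pm_{f}-m_{f}P$ is
compact for continuous $f$. Hence, for $f:\Sigma\rightarrow GL_{k}$, the
compression $T_{f}$ of $m_{f}$ to $H^{2}\otimes\mathbb{C}^{k}$ is a Fredholm
operator. By the index theorem for Toeplitz operators \cite{BM79, V72},
\begin{equation}
\ind T_{f}=\pm\langle\ch_{n}(f),[\Sigma]\rangle, \label{index}
\end{equation}
where the sign depends only on $n$.

\begin{theorem}
\label{toep}The closed subalgebra $F_{n}=\{T\in E_{n}:TH^{2}\subset H^{2}\}$
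has level $n$ in $E_{n}$.
\end{theorem}

\begin{proof}
Let $k<n$ and $T=m_{f}+K\in M_{k}(F_{n})\cap GL_{k}(E_{n})$. Then $f$ takes
values in $GL_{k}$. The restriction of $T$ to $H^{2}\otimes\mathbb{C}^{k}$ is
injective and is a compact perturbation of $T_{f}$. Its index is zero by
(\ref{small}) and (\ref{index}), so it is surjective. Therefore $T^{-1}\in
M_{k}(F_{n})$.

By (C$_{3}$) and (\ref{index}), there is $f:\Sigma\rightarrow U(n)$ with
$\ind T_{f}\neq0$. Replacing $f$ by $f^{-1}$ if necessary, we have $\ind
T_{f}=-r<0$. The compression $T_{f}^{\prime}$ of $m_{f}$ to the range of $1-P$
then has index $r$. Choose an injective compact perturbation $R$ of $T_{f}$ and
a surjective compact perturbation $R^{\prime}$ of $T_{f}^{\prime}$. Let $Q$ be
an operator of rank $r$ which maps $\ker R^{\prime}$ onto the orthogonal
complement of the range of $R$ and vanishes on $(\ker R^{\prime})^{\perp}$.
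The operator
\[
T=
\begin{pmatrix}
R & Q\\
0 & R^{\prime}
\end{pmatrix}
\]
is bijective and differs from $m_{f}$ by a compact operator. So $T\in
M_{n}(F_{n})\cap GL_{n}(E_{n})$. Since $R$ is not surjective, $T^{-1}$ does not
leave $H^{2}\otimes\mathbb{C}^{n}$ invariant.
\end{proof}

The two mechanisms are different. The last proof depends on an injective
Fredholm operator which is not invertible. In matrix algebras over $B_{n}$,
one-sided invertibility always implies invertibility.

As before, the sphere can be eliminated.

\begin{corollary}
\label{real}Let $h$ be a bounded selfadjoint operator with uncountable spectrum
on a separable Hilbert space $H$, and let $D=C^{\ast}(1,h)+K(H)$. Every unital
Banach algebra which admits a continuous epimorphism onto $D$ has a closed
unital subalgebra of level $n$.
\end{corollary}

\begin{proof}
The essential spectrum $X$ of $h$ is uncountable. Map a Cantor subset of $X$
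onto $[0,1]$, extend this map to $\mathbb{R}$, and compose it with a
space-filling curve. We obtain a continuous map $\varphi:\mathbb{R}\rightarrow
\Sigma$ with $\varphi(X)=\Sigma$. The unital representations $f\mapsto
(f\circ\varphi)(h)$ and $f\mapsto m_{f}$ of $C(\Sigma)$ are both faithful
modulo compact operators. By the uniqueness theorem for trivial extensions
\cite{BDF73}, any two such representations on separable Hilbert spaces are
unitarily equivalent modulo compact operators. Hence $D$ has a unital
$C^{\ast}$-subalgebra isomorphic to $E_{n}$, and so it has a closed subalgebra
of level $n$.

In view of Lemma \ref{lift} it remains to check that $GL_{n}(D)$ is connected.
We have $D/K(H)=C(X)$. A continuous map $X\rightarrow GL_{n}$ extends to a
finite union of closed intervals covering $X$, and then, since $GL_{n}$ is path
connected, to a single interval. So $GL_{n}(C(X))$ is connected. Consequently
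every $T\in GL_{n}(D)$ is a product of exponentials and of an invertible
element of $1+M_{n}(K(H))$. The last factor has countable spectrum, so it is
also an exponential.
\end{proof}

\section{\label{S4}Subalgebras of $C^{\ast}$-algebras}

Now we look for the $C^{\ast}$-algebras that contain no subalgebras of the
above kind.

\subsection{Scattered algebras}

A nonzero projection $e$ of a $C^{\ast}$-algebra $D$ is \textit{minimal} if
$eDe=\mathbb{C}e$. The closed ideal that it generates is isomorphic to some
$K(H)$. The algebra $D$ is called \textit{scattered} if it satisfies the
following equivalent conditions (see \cite{H78, J77} and
\cite[Theorem 1.4]{GK18}).

\begin{itemize}
\item[(S$_{1}$)] Every selfadjoint element of $D$ has countable spectrum.

\item[(S$_{2}$)] Every nonzero quotient of $D$ contains a minimal projection.

\item[(S$_{3}$)] $D$ has a composition series whose factors are algebras of the
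form $K(H)$.
\end{itemize}

By (S$_{1}$), the property passes to $C^{\ast}$-subalgebras and quotients. By
(S$_{3}$), it passes to matrix algebras and unitizations. If $D$ is separable,
the series in (S$_{3}$) is countable, so $D$ has only countably many
equivalence classes of irreducible representations. The next lemma is also
known, compare \cite{ST14}.

\begin{lemma}
\label{count}If $D$ is scattered then every element of $M_{n}(D)$ has countable
spectrum.
\end{lemma}

\begin{proof}
We may assume that $n=1$ and $D$ is unital. If $\sigma(x)$ is uncountable then
so is its boundary, which therefore contains a nonempty perfect set $Z$. Since
the set of invertible elements is open, Zorn's lemma gives a closed ideal $J$
maximal with respect to the property $Z\subset\sigma(x+J)$. Pass to $D/J$, and
take an ideal $E\cong K(H)$ in it. Let $\pi$ be the corresponding
representation of $D/J$ on $H$; together with the quotient map by $E$ it gives
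a faithful representation of $D/J$.

By maximality, $x-\lambda$ is invertible modulo $E$ for all $\lambda$ in an open
disc centered at a point of $Z$. So $\pi(x)-\lambda$ is a Fredholm operator in
this disc. It is invertible for some of these $\lambda$, because the center is
a boundary point of $\sigma(x)$. By the analytic Fredholm theorem,
$\sigma(x+J)$ is discrete in the disc. This is impossible, since $Z$ is
perfect.
\end{proof}

We will consider the following condition on a unital $C^{\ast}$-algebra $B$.

\begin{itemize}
\item[($\ast$)] $\com(B)$ is scattered, and $\pi(B)$ is scattered for every
irreducible representation $\pi$ of $B$.
\end{itemize}

\begin{lemma}
\label{her}The condition $(\ast)$ passes to unital $C^{\ast}$-subalgebras.
\end{lemma}

\begin{proof}
Let $B_{0}\subset B$. Then $\com(B_{0})\subset\com(B)$. Every irreducible
representation $\pi_{0}$ of $B_{0}$ is a subrepresentation of the restriction
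of some irreducible representation $\pi$ of $B$ \cite[2.10.2]{D77}. So
$\pi_{0}(B_{0})$ is a quotient of a $C^{\ast}$-subalgebra of $\pi(B)$.
\end{proof}

\subsection{Algebras in which the level is $1$ or $\infty$}

Our aim is to imitate the commutative proof. A determinant can be defined only
modulo commutators, so we need to know when a coset of the commutator ideal
contains an invertible element. For a closed unital subalgebra $A$ of $B$ and
an irreducible representation $\pi$ of $B$, let $A_{\pi}$ denote the closure of
$\pi(A)$. Note that $\com(A_{\pi})$ is the closure of $\pi(\com(A))$. We allow
the quotient by the commutator ideal to be zero; in that case its element is
regarded as invertible.

\begin{lemma}
\label{baire}Let $B$ be a separable unital $C^{\ast}$-algebra satisfying
$(\ast)$, let $A$ be its closed unital subalgebra, and let $s\in M_{n}(A)$.
Suppose that, for every irreducible representation $\pi$ of $B$, the image of
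$\pi(s)$ in $M_{n}(A_{\pi}/\com(A_{\pi}))$ is invertible. Then $s+c\in
GL_{n}(B)$ for some $c\in M_{n}(\com(A))$.
\end{lemma}

\begin{proof}
Let $G_{\pi}$ be the set of all $c\in M_{n}(\com(A))$ for which $\pi(s+c)$ is
invertible. It is open. If $\pi$ is one-dimensional then $\pi(\com(A))=0$, and
$G_{\pi}$ is the whole space. Let us show that $G_{\pi}$ is always dense.

By Lemmas \ref{count} and \ref{clopen}(ii), $\pi(s)$ has countable spectrum in
$M_{n}(A_{\pi})$. Its image modulo $M_{n}(\com(A_{\pi}))$ is invertible and has
countable spectrum, so it is an exponential and lifts to an invertible element.
Thus $\pi(s)+c^{\prime}$ is invertible for some $c^{\prime}\in
M_{n}(\com(A_{\pi}))$. Approximating $c^{\prime}$, we find a point $c_{0}\in
G_{\pi}$. For arbitrary $c\in M_{n}(\com(A))$ we can write
\[
\pi(s+c_{0}+\lambda(c-c_{0}))=\pi(s+c_{0})(1+\lambda z),
\]
where $z\in M_{n}(\pi(B))$. Since $\sigma(z)$ is countable, this element is
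invertible for all but countably many $\lambda\in\mathbb{C}$. Letting
$\lambda\rightarrow1$, we see that $c$ lies in the closure of $G_{\pi}$.

An irreducible representation of dimension greater than $1$ is nonzero on
$\com(B)$ and is determined by its restriction to this ideal. So there are only
countably many such representations up to equivalence. By Baire's theorem some
$c$ belongs to all $G_{\pi}$. Then $s+c$ is invertible in every irreducible
representation of $M_{n}(B)$, whence $s+c\in GL_{n}(B)$.
\end{proof}

\begin{theorem}
\label{pos}If a unital $C^{\ast}$-algebra $B$ satisfies $(\ast)$ then every
inverse closed unital subalgebra $A$ of $B$ has infinite level.
\end{theorem}

\begin{proof}
By Lemma \ref{closure}, we may assume that $A$ is closed. Let $T=(t_{ij})\in
M_{n}(A)\cap GL_{n}(B)$.

Let us reduce the problem to the separable case. Let $A^{(0)}$ be the closed
unital algebra generated by the $t_{ij}$, and let $A^{(m+1)}$ be the closed
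algebra generated by $A^{(m)}$ and the inverses of all elements of
$A^{(m)}\cap GL_{1}(B)$. These algebras are separable and are contained in $A$.
Their union is inverse closed in $B$, and so is its closure. Replace $A$ by
this closure and $B$ by the $C^{\ast}$-algebra that it generates. The
condition $(\ast)$ is preserved by Lemma \ref{her}.

Set
\[
d=\sum_{\tau}\operatorname{sgn}(\tau)\,t_{1\tau(1)}t_{2\tau(2)}\cdots
t_{n\tau(n)},
\]
where $\tau$ runs over all permutations. For each irreducible $\pi$, Lemmas
\ref{count} and \ref{clopen}(ii) show that $\pi(T)\in GL_{n}(A_{\pi})$. Hence
$\pi(d)$, which is the determinant of $\pi(T)$ modulo $\com(A_{\pi})$, is
invertible modulo this ideal. By Lemma \ref{baire}, $d+c$ is invertible in $B$
for some $c\in\com(A)$. Since $A$ is inverse closed, $d+c$ is invertible in
$A$. So the determinant of the image of $T$ in $M_{n}(A/\com(A))$ is
invertible, and this image has an inverse. Let $S\in M_{n}(A)$ represent it.

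The matrix $S$ satisfies the hypothesis of Lemma \ref{baire}. Changing it by an
element of $M_{n}(\com(A))$, we may therefore assume that $S\in GL_{n}(B)$.
Then $ST\in GL_{n}(B)$, and
\[
ST-1\in M_{n}(\com(A))\subset M_{n}(\com(B)).
\]
So $ST$ has countable spectrum, whence $ST\in GL_{n}(A)$ by Lemma
\ref{clopen}(ii). Finally, $T^{-1}=(ST)^{-1}S\in M_{n}(A)$.
\end{proof}

\subsection{Algebras in which all levels occur}

Each of the two parts of $(\ast)$ corresponds to one of the constructions of
Section \ref{S3}.

\begin{proposition}
\label{neg1}Let $B$ be a unital $C^{\ast}$-algebra. If $\com(B)$ is not
scattered then some unital $C^{\ast}$-subalgebra of $B$ has a quotient
isomorphic to $C(\Delta,M_{2})$.
\end{proposition}

\begin{proof}
By (S$_{2}$), $\com(B)$ has a nonzero quotient without minimal projections.
Since a closed ideal of $\com(B)$ is an ideal of $B$, we may pass to a quotient
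of $B$ and assume that $I=\com(B)$ is nonzero and has no minimal projections.
A character of $I$ would extend to a character of $B$ not vanishing on $I$,
which is impossible. So $I$ is not commutative, and by Kaplansky's theorem
\cite[2.12.21]{D77} it contains an element $x\neq0$ with $x^{2}=0$.

The closure of $|x|I|x|$ is a nonzero hereditary subalgebra of $I$. It has no
minimal projections, so it is not scattered and contains a positive element $h$
with uncountable spectrum. Represent $B$ faithfully on a Hilbert space, and let
$x=v|x|$ be the polar decomposition. Then $y=vh$ belongs to $I$, because
$v|x|z|x|=xz|x|$ for $z\in I$. Since $x^{2}=0$, the initial and final spaces of
$v$ are orthogonal. Identifying them by means of $v$, we have $y=(h\otimes
e_{21})\oplus0$. Hence
\[
C^{\ast}(y)\cong C_{0}(\sigma(h)\setminus\{0\},M_{2}).
\]
Restriction to a Cantor subset of $\sigma(h)\setminus\{0\}$ gives an
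epimorphism onto $C(\Delta,M_{2})$, and it extends to $C^{\ast}(1,y)$.
\end{proof}

\begin{proposition}
\label{neg2}Let $B$ be a unital $C^{\ast}$-algebra. Suppose that $\com(B)$ is
scattered, but $\pi(B)$ is not scattered for some irreducible representation
$\pi$. Then some unital $C^{\ast}$-subalgebra of $B$ has a quotient isomorphic
to an algebra $D$ of the form described in Corollary \ref{real}.
\end{proposition}

\begin{proof}
The space $H$ of $\pi$ is not one-dimensional, so $\pi(\com(B))$ is nonzero and
acts irreducibly. This scattered algebra contains a minimal projection, which
must have rank one. Hence $K(H)\subset\pi(B)$.

Take a selfadjoint $h\in\pi(B)$ with uncountable spectrum. Using approximate
eigenvectors for a countable dense subset of $\sigma(h)$, we find a separable
closed $h$-invariant subspace $H_{0}$ such that $h_{0}=h|_{H_{0}}$ has the same
spectrum as $h$. The $C^{\ast}$-subalgebra of $\pi(B)$ generated by $1$, $h$
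and $K(H_{0})$ leaves $H_{0}$ invariant, and restriction to $H_{0}$ maps it
onto $C^{\ast}(1,h_{0})+K(H_{0})$. Its preimage in $B$ is the required
subalgebra.
\end{proof}

Putting the pieces together, we obtain a complete answer for
$C^{\ast}$-algebras.

\begin{theorem}
\label{class}For a unital $C^{\ast}$-algebra $B$ the following conditions are
equivalent.

\begin{itemize}
\item[(i)] For every inverse closed unital subalgebra $A$ of $B$ and every $n$,
the algebra $M_{n}(A)$ is inverse closed in $M_{n}(B)$.

\item[(ii)] For some $n\geqslant2$, $B$ has no closed unital subalgebra of
level $n$.

\item[(iii)] The commutator ideal and all primitive quotients of $B$ are
scattered.
\end{itemize}
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i) is Theorem \ref{pos}, and (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii) If (iii) fails then Proposition \ref{neg1} or
Proposition \ref{neg2} applies. By Corollary \ref{cantor} or, respectively,
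Corollary \ref{real}, some unital $C^{\ast}$-subalgebra of $B$ has closed unital
subalgebras of every level $n\geqslant2$. They have the same levels in $B$.
\end{proof}

\subsection{Examples}

For the usual classes of algebras the criterion is easy to check.

\begin{corollary}
Let us say that $B$ is \emph{good} if it satisfies the conditions of Theorem
\ref{class}.

\begin{itemize}
\item[(i)] For a compact Hausdorff space $X$ and $m\geqslant2$, the algebra
$C(X,M_{m})$ is good iff $X$ has no nonempty perfect subset.

\item[(ii)] A simple unital $C^{\ast}$-algebra is good iff it is
finite-dimensional.

\item[(iii)] The $C^{\ast}$-algebra generated by the unilateral shift is not
good.
\end{itemize}
\end{corollary}

\begin{proof}
In (i) the algebra coincides with its commutator ideal, and (S$_{2}$) says that
every nonempty closed subset of $X$ has an isolated point. For (ii), note that
a simple unital $C^{\ast}$-algebra is primitive, and that it is a matrix
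algebra if it contains a minimal projection. The algebra in (iii) is primitive
and has a quotient isomorphic to the algebra of continuous functions on the
circle.
\end{proof}

A good algebra need not be commutative or scattered. An example is the algebra
of all bounded sequences in $M_{2}$ whose distance from the scalar matrices
tends to zero. Its commutator ideal is the $c_{0}$-sum of copies of $M_{2}$,
and its irreducible representations have dimension at most $2$.

The algebra $A_{2}$ has four generators, while a singly generated algebra is
commutative. We do not know if a closed subalgebra of $M_{2}(C[0,1])$ with two
generators can have level $2$.

\end{document}
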